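# Rational singularities and F-regularity of lower bound cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muller, Rajchgot and Zykoski proved that lower bound cluster algebras are normal and Cohen–Macaulay. We prove that they are F-rational in every positive characteristic and have rational singularities in characteristic zero, and we compute their canonical modules. These results hold for arbitrary exchange polynomials. The next stronger property, strong F-regularity (klt type in characteristic zero), can fail. We give a necessary and sufficient condition for it. For an oriented triangle with multiplicities $a,b,c$, in characteristic other than two, the condition is $a^2+b^2+c^2>abc$.

## 1. Introduction

Let $k$ be a field, $R=k[x_1,\dots,x_n]$ and $T=k[x_1^{\pm1},\dots,x_n^{\pm1}]$. For **arbitrary** $f_1,\dots,f_n\in R$, put
$$y_i=f_i/x_i,\qquad L=R[y_1,\dots,y_n]\subseteq T .$$
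The lower bound algebra $L(Q)$ of an ice quiver $Q$ [BFZ] is the case
$$f_i=\prod_{i\to j}x_j+\prod_{j\to i}x_j\quad(i\text{ mutable}),\qquad f_i=1\quad(i\text{ frozen}).$$
For quivers in characteristic two we assume, as in [BMRS], that no mutable vertex is isolated.

### Known results

* Benito, Muller, Rajchgot and Smith [BMRS] proved that $L(Q)$ is Frobenius split. They also proved that locally acyclic cluster algebras are strongly F-regular, which applies to $L(Q)$ when $Q$ is acyclic. They gave upper cluster algebras that are not F-regular.
* Muller, Rajchgot and Zykoski [MRZ] found a Gröbner basis for the relations of $L(Q)$ and proved that $L(Q)$ is normal and Cohen–Macaulay. Their results include the skew-symmetrizable case.
* For the exchange polynomials of a Laurent phenomenon seed, Fei [Fei, §1.2] determined when the equations $x_iy_i=f_i$ alone define a domain. In that case he proved normality and the Cohen–Macaulay property and computed the class group.

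To my knowledge, these are the strongest general results on the singularities of lower bounds.

### New results

For $S\subseteq[n]$, write $S^c$ for its complement, $x^S=\prod_{i\in S}x_i$, and $\mathfrak p_S=(x_i:i\in S)\subseteq R$.

Call $V\subseteq[n]$ **closed** if $V\neq\emptyset$ and $f_i\in\mathfrak p_V$ for all $i\in V$. Call $S$ **acyclic** if it contains no closed set. Put
$$\mathfrak a=\bigcap_{V\text{ closed}}\mathfrak p_V=(x^{S^c}:S\text{ acyclic})\subseteq R .$$
For a quiver, the minimal closed sets are the vertex sets of the vertex-minimal oriented cycles of mutable vertices. Thus $\mathfrak a$ is generated by the products over the vertex sets that meet every such cycle.

Let $P=R[Y_1,\dots,Y_n]$, and let $K$ be the kernel of $P\to L$, $Y_i\mapsto y_i$. Put $g_i=x_iY_i-f_i$. For each closed $V$, choose expressions $f_i=\sum_{j\in V}a_{ij}x_j$ for $i\in V$, with $a_{ij}\in R$, and set
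$$\delta_V=\det\big(\operatorname{diag}(Y_i)-(a_{ij})\big)_{i,j\in V}.$$
Fix a monomial order on $P$ that first compares total $Y$-degrees.

**Theorem A.** *Let $k$ be any field and $f_1,\dots,f_n\in R$ any polynomials.*

1. *The $g_i$, together with the $\delta_V$ for the minimal closed sets $V$, form a Gröbner basis of $K$.*
2. *$L$ is normal and Cohen–Macaulay, with canonical module $\omega_L\cong\mathfrak aL$.*
3. *If $\operatorname{char}k>0$, then $L$ is F-rational. If $\operatorname{char}k=0$, then $L$ has rational singularities.*

Part (3) strengthens the main theorem of [MRZ] already for quivers. Theorem A also covers generalized cluster seeds, non-inverted frozen variables (take $f_i=0$), and the ordinary exchanges of Laurent phenomenon seeds with polynomial or Laurent coefficients. Fei's domain condition is the case with no closed sets.

For the remaining theorems, $k$ is perfect. Say that $L$ has **property (R)** if

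* $\operatorname{char}k>0$ and $L$ is strongly F-regular, or
* $\operatorname{char}k=0$ and $L$ is of klt type, meaning that $(\operatorname{Spec}L,\Delta)$ is klt for some effective $\mathbb Q$-divisor $\Delta$.

Let $\operatorname{CT}:T\to k$ be the constant term, and put
$$L_S=L[1/x^{S^c}],\qquad U=\bigcap_{S\text{ acyclic}}L_S\subseteq T .$$
For a quiver, $U$ lies between the upper cluster algebra and the upper bound $\bigcap_iL_{\{i\}}$ of [BFZ] (see Lemma 7).

**Theorem B.** *The following are equivalent.*

1. *$L$ has property (R).*
2. *The form $(g,h)\mapsto\operatorname{CT}(gh)$ is nondegenerate on $U$.*
3. *The monomial $(x_1\cdots x_n)^{-1}$ occurs in some element of $U$.*
4. *Every closed set contains an index $i$ such that $x_i^{-1}$ occurs in some element of $U$.*

**Theorem C.** *Let $Q$ be an ice quiver.*

1. *If the cluster algebra of $Q$ is locally acyclic, then $L(Q)$ has (R).*
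2. *If $Q$ has a reddening sequence, then $L(Q)$ has (R) in characteristic zero and in all large characteristics. If moreover the extended exchange matrix has full rank, this holds in every characteristic.*
3. *If three mutable vertices of $Q$ span an oriented triangle with multiplicities $a,b,c\ge1$ satisfying $a^2+b^2+c^2\le abc$, then $L(Q)$ does not have (R).*
4. *If $Q$ has exactly three mutable vertices and $\operatorname{char}k\ne2$, then $L(Q)$ has (R) in every case not covered by (3).*

For example, the triangle $(3,3,3)$ gives a lower bound that is F-rational but not strongly F-regular in every positive characteristic. So Theorem A(3) cannot be improved to (R).

## 2. Equations and the canonical module

Let $I=(g_1,\dots,g_n)$. The leading monomials $x_iY_i$ are squarefree and pairwise coprime. So the $g_i$ form a Gröbner basis of $I$, and $P/I$ is a reduced complete intersection of pure dimension $n$.

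We stratify $\operatorname{Spec}P/I$ as in [MRZ, §4] and [Fei, §1.2]. Let $Z_V$ be the locus where $x_i=0$ exactly for $i\in V$. Eliminating $Y_j$ for $j\notin V$ gives
$$Z_V\cong W_V\times\mathbb A^V, \tag{2.1}$$
where $W_V\subseteq\mathbb G_m^{V^c}$ is cut out by the polynomials $f_i\bmod\mathfrak p_V$, $i\in V$.

If $V$ is empty or closed, then $W_V$ is the whole torus, so $Z_V$ is irreducible of dimension $n$. Otherwise $\dim Z_V<n$. Hence the minimal primes of $I$ are $K$, corresponding to $V=\emptyset$, and one prime $K_V\supseteq\mathfrak p_V$ for each closed $V$. Putting $K'=\bigcap_VK_V$, we obtain
$$I=K\cap K',\qquad K'=I:K,\qquad K=I:K',\qquad \mathfrak a\subseteq K'. \tag{2.2}$$

**Proof of Theorem A(1).** Over the domain $L$, the matrix defining $\delta_V$ kills the nonzero vector $(x_j)_{j\in V}$. So $\delta_V\in K$. Its leading monomial is $Y^V$.

Suppose that $0\ne H\in K$ has leading monomial $x^uY^v$ divisible by no $x_iY_i$. Let $S$ be the support of $v$. If $S$ were acyclic, then $x^{S^c}H\in I$ by (2.2). This is impossible, because its leading monomial is still divisible by no $x_iY_i$. So $S$ contains a minimal closed set $V$, and $Y^V$ divides $x^uY^v$. ∎

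For a quiver, the standard monomials are thus the same as those found over $\mathbb Z$ in [MRZ]. So $L(Q)$ is the base change to $k$ of their algebra.

**Proposition 1.** *$L$ is Cohen–Macaulay, $K'=I+\mathfrak aP$, and $\omega_L\cong\mathfrak aL$.*

*Proof.* As in [MRZ], we use the Stanley–Reisner complex of $\operatorname{in}K$. Its facets are
$$\tau_S=\{Y_i:i\in S\}\cup\{x_i:i\notin S\},\qquad S\text{ acyclic}.$$
Order them by increasing $|S|$. Subsets of acyclic sets are acyclic, so a face of $\tau_S$ lies in an earlier facet exactly when it omits some $Y_i$ with $i\in S$. This order is therefore a shelling, and $P/\operatorname{in}K$ is Cohen–Macaulay [BH, §5.1].

Homogenizing $K$ for a suitable positive weight gives a positively graded ring $B$, flat over $k[t]$, with $B/tB=P/\operatorname{in}K$ and $B/(t-1)B=L$. So $B$, and hence $L$, is Cohen–Macaulay.

Now let $0\ne H\in K'$ have leading monomial $x^uY^v$ divisible by no $x_iY_i$. For each closed $V$ we have $H\delta_V\in I$, so the support of $u$ meets $V$. Thus $x^u\in\mathfrak a$. The nested ideals $I+\mathfrak aP\subseteq K'$ therefore have the same initial ideal, and are equal. Finally,
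$$\omega_L=\operatorname{Ext}^n_P(L,P)\cong\operatorname{Hom}_P(L,P/I)=K'/I\cong(K+K')/K=\mathfrak aL. \qquad∎$$

## 3. F-rationality

**Lemma 2.** *Let $L\subseteq A\subseteq T$ be a subalgebra. Let $\mathfrak p\neq0$ be a prime of $A$ such that $\mathfrak p\cap R$ is a monomial ideal. Then $\mathfrak p\cap R=\mathfrak p_V$ with $V$ closed.*

*Proof.* Clearing denominators shows that $\mathfrak p\cap R\ne0$. So $\mathfrak p\cap R=\mathfrak p_V$ with $V\neq\emptyset$. For $i\in V$ we have $f_i=x_iy_i\in\mathfrak p\cap R$. ∎

Suppose now that $k$ is perfect of characteristic $p$, and write $q=p^e$. An additive map $\chi$ is *$q^{-1}$-linear* if $\chi(g^qh)=g\chi(h)$. The standard splitting $\varphi:T\to T$ is the $p^{-1}$-linear map sending $cx^u$ to $c^{1/p}x^{u/p}$ if $u\in p\mathbb Z^n$, and to $0$ otherwise. For each $g\in T$,
$$\varphi^e(g)=\operatorname{CT}(g)^{1/q}\qquad(e\gg0). \tag{3.1}$$

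Call a subset *stable* under a splitting if the splitting maps it into itself. A stable ideal $N$ is radical, since $g=\varphi(g^p)$. Each colon ideal $N:g$ is stable, since $g\varphi(h)=\varphi(g^ph)$. In a Noetherian ring, the minimal primes of $N$ are therefore stable. These facts hold for any splitting.

**Lemma 3.**

1. *$L$ and $\mathfrak aL$ are stable under $\varphi$.*
2. *If $N$ is a stable ideal of a stable algebra $A$ with $R\subseteq A\subseteq T$, then $N\cap R$ is a monomial ideal.*

*Proof.* (1) We use the splitting of $P$ from [BMRS, Proposition 5.8]. Let $\Phi:P\to P$ be the $p^{-1}$-linear map that sends $(x^{[n]}Y^{[n]})^{p-1}$ to $1$ and kills the other monomials with all exponents less than $p$. Put
$$\psi(H)=\Phi\big((g_1\cdots g_n)^{p-1}H\big).$$
Then $\psi(g_iP)\subseteq g_iP$. For $r\in R$, only the term $(x^{[n]}Y^{[n]})^{p-1}$ of $(g_1\cdots g_n)^{p-1}$ contributes to $\psi(r)$, so $\psi(r)=\varphi(r)$. In particular $\psi$ is a splitting.

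By (2.2), $K$ and $K'$ are $\psi$-stable. So $\psi$ induces a splitting of $L$ that preserves the image $\mathfrak aL$ of $K'$. It agrees with $\varphi$ on $R$. Every element of $L$ is multiplied into $R$ by the $p$-th power of a monomial, so it agrees with $\varphi$ on $L$.

(2) Let $cx^u$ be a term of $r\in N\cap R$. By (3.1), for large $e$ the ideal $N$ contains
$$\varphi^e(x^{(q-1)u}r)=x^u\varphi^e(x^{-u}r)=c^{1/q}x^u. \qquad∎$$

Recall that F-rationality means that parameter ideals in the local rings are tightly closed. We use Smith's criterion in its dual form ([Sm]; see [ST, §8]). A Cohen–Macaulay domain of finite type over a perfect field is F-rational if and only if $\omega$ has no nonzero proper submodule stable under the trace $\operatorname{Tr}:F_*\omega\to\omega$. Also, duality gives $\operatorname{Hom}(F_*\omega,\omega)\cong F_*\operatorname{Hom}(\omega,\omega)$. Hence every $p^{-1}$-linear map $\omega\to\omega$ has the form $\operatorname{Tr}(c\,\cdot)$ for a ring element $c$.

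**Proof of Theorem A(2),(3).** First let $k$ be perfect of characteristic $p$. Identify $\omega_L$ with $\mathfrak aL$, and let $0\ne N\subseteq\mathfrak aL$ be a submodule stable under the trace.

By Lemma 3(1), $\varphi$ restricts to a map $\operatorname{Tr}(c\,\cdot)$ on $\mathfrak aL$. So $N$ is a $\varphi$-stable ideal of $L$, and hence an intersection of nonzero stable primes. By Lemmas 3(2) and 2, each of these primes contains $\mathfrak p_V$ for some closed $V$, and so contains $\mathfrak a$. Thus $N=\mathfrak aL$, and $L$ is F-rational.

For imperfect $k$, apply this to $L\otimes_k\bar k$, which is the same construction over $\bar k$. Parameter ideals extend to parameter ideals, and tight closure persists under this extension. Faithful flatness then shows that $L$ is F-rational.

Now let $\operatorname{char}k=0$. Choose a finitely generated subring $k_0\subseteq k$ containing the coefficients of all $f_i$ and $a_{ij}$, and the inverses of the nonzero coefficients of the $f_i$. Reduction modulo a maximal ideal of $k_0$ does not change the closed sets. By A(1), the ring $k_0[x,Y]/(g_i,\delta_V)$ is a model of $L$, and each of its closed fibres is the algebra attached to the reduced $f_i$ over a finite field. All these fibres are F-rational. Varieties of F-rational type have rational singularities [Sm], so $L$ has rational singularities.

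Normality follows in both cases. The rest of (2) is Proposition 1. ∎

## 4. Proof of Theorem B

From now on $k$ is perfect. Let $X=\operatorname{Spec}L$ and $\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$.

The ideal $\mathfrak aL\cong\omega_L$ is divisorial. So $\mathfrak aL=H^0(X,\mathcal O_X(-D))$ for an effective Weil divisor $D$. The complement of its support is the union of the $\operatorname{Spec}L_S$ with $S$ acyclic. Hence
$$U=\bigcup_{m\ge0}H^0(X,\mathcal O_X(mD)). \tag{4.1}$$

**Lemma 4.** *$\operatorname{div}_X\Omega=-D$.*

*Proof.* Work at the generic point $\eta$ of a prime divisor of $X$. There $X$ is smooth, so $K$ is generated by a regular sequence $\ell_1,\dots,\ell_n$. Write $g_i=\sum_jM_{ij}\ell_j$. The formula for nested complete intersections [BH, §2.3] gives $I:K=I+(\det M)$ at $\eta$. Therefore $\mathfrak a\mathcal O_{X,\eta}=(\det M)$.

By adjunction, $\omega_{X,\eta}$ is generated by the form $\sigma$ that satisfies $\sigma\wedge\bigwedge_i d\ell_i=\bigwedge_i dx_i\wedge\bigwedge_i dY_i$ along $X$. We also have $\Omega\wedge\bigwedge_i dg_i=\bigwedge_i dx_i\wedge\bigwedge_i dY_i$. Along $X$, moreover, $\bigwedge_i dg_i=\det M\cdot\bigwedge_i d\ell_i$. So $\sigma=\det M\cdot\Omega$. ∎

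For a subalgebra $A\subseteq T$, let
$$J(A)=\{g\in A:\operatorname{CT}(gh)=0\text{ for all }h\in A\}.$$
This is the largest ideal of $A$ contained in $\ker\operatorname{CT}$, and it is proper. A monomial $x^u\in A$ lies outside $J(A)$ exactly when $x^{-u}$ occurs in some element of $A$.

We use the theorem of Duistermaat and van der Kallen [DvdK]: in characteristic zero, if the Newton polytope of $g\in T$ contains $0$, then $\operatorname{CT}(g^m)\ne0$ for some $m\geq1$. It is stated over $\mathbb C$, and the field generated by the coefficients of $g$ embeds in $\mathbb C$.

**Lemma 5.** *Let $L\subseteq A\subseteq T$ be a subalgebra, assumed $\varphi$-stable if $\operatorname{char}k>0$. Then $J=J(A)$ is prime. Either $J=0$, or $\{i:x_i\in J\}$ is closed. If $\operatorname{char}k=0$ and the exponents occurring in $A$ generate $\mathbb Q^n$ as a convex cone, then $J=0$.*

*Proof.* By Lemma 2, the dichotomy follows once $J$ is prime and $J\cap R$ is monomial.

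*Characteristic $p$.* The ideal $J$ is stable, because
$$\operatorname{CT}(\varphi(g)h)=\operatorname{CT}(\varphi(gh^p))=\operatorname{CT}(gh^p)^{1/p}.$$
By (3.1), every proper stable ideal lies in $\ker\operatorname{CT}$, and hence in $J$. If $g\notin J$, then $J:g$ is proper and stable, so $J:g=J$. Thus $J$ is prime. By Lemma 3(2), $J\cap R$ is monomial.

*Characteristic zero.* Let $\Gamma\subseteq\mathbb Q^n$ be the convex cone generated by the exponents occurring in $A$, and let $\Lambda=\Gamma\cap(-\Gamma)$. For $u,v\in\Gamma$, we have $u+v\in\Lambda$ if and only if $u,v\in\Lambda$. So deleting all terms with exponent outside $\Lambda$ defines a ring homomorphism $\pi:A\to T$. All the claims follow if $J=\ker\pi$.

Since $\pi$ preserves constant terms, $\ker\pi\subseteq J$. Conversely, let $g\in A$ have an exponent $u\in\Lambda$. Write $-u=\sum_j\lambda_jv_j$, where $\lambda_j\ge0$ and each $v_j$ occurs in $A$. As $k$ is infinite, some $h\in A$ contains the monomial $1$ and all the $x^{v_j}$. For an integer $N\ge\sum_j\lambda_j$, the polytope
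$$\operatorname{Newt}(gh^N)=\operatorname{Newt}(g)+N\operatorname{Newt}(h)$$
contains $0$. So some positive power of $gh^N$ has nonzero constant term, and $g\notin J$. ∎

**Equivalence of (2), (3) and (4).** In characteristic $p$, each localization $L_S$ is stable, and so is $U$. Thus Lemma 5 applies to $U$ in every characteristic. The three conditions say, respectively, that $J(U)=0$, that $x_1\cdots x_n\notin J(U)$, and that $\{i:x_i\in J(U)\}$ is acyclic. They are equivalent by the lemma.

**Equivalence with (1) in characteristic $p$.** On a normal variety, $q^{-1}$-linear maps of the structure sheaf correspond to sections of $\mathcal O_X((1-q)K_X)$. Under this correspondence, the map $\varphi^e(h\,\cdot)$ corresponds to $h\,\Omega^{1-q}$ [BK, §1.3]. By Lemma 4, the $q^{-1}$-linear maps $L\to L$ are exactly
$$\varphi^e(h\,\cdot),\qquad h\in H^0(X,\mathcal O_X((q-1)D)).$$

Put $c=x_1\cdots x_n$. Since $L[1/c]=T$ is regular, $L$ is strongly F-regular if and only if one of these maps sends $c$ to $1$ [HH, Theorem 3.3].

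If $\varphi^e(hc)=1$, then $\operatorname{CT}(hc)=1$, which gives (3). Conversely, (3) gives $h\in U$ with $\operatorname{CT}(hc)=1$. For large $e$, the map $\varphi^e(h\,\cdot)$ preserves $L$ by (4.1), and it sends $c$ to $1$ by (3.1).

**Equivalence with (1) in characteristic zero.** Take $K_X=-D$. If $\Delta-D$ is $\mathbb Q$-Cartier, a prime divisor $E$ over $X$ has log discrepancy
$$\operatorname{ld}_\Delta(E)=1+\operatorname{ord}_E\Omega-\operatorname{ord}_E(\Delta-D). \tag{4.2}$$
The integer $1+\operatorname{ord}_E\Omega$ is the log discrepancy of $E$ for $\mathbb P^n$ with its coordinate hyperplanes. It is therefore nonnegative. It vanishes exactly for the toric valuations
$$v_w\Big(\sum_u c_ux^u\Big)=\min_{c_u\neq0}\langle w,u\rangle,\qquad w\in\mathbb Z^n\text{ primitive}.$$

Assume (3), and let $h\in U$ contain $(x_1\cdots x_n)^{-1}$. By (4.1), $\Delta=D+\varepsilon\operatorname{div}h$ is effective for small rational $\varepsilon>0$. If $v_w$ has a centre on $X$, then $w\ge0$, so $v_w(h)\le-\sum_i w_i<0$. For such a valuation (4.2) is positive. For any other $E$, it is at least $1-\varepsilon\operatorname{ord}_Eh$. Only the finitely many boundary and exceptional divisors on one log resolution of $(X,\operatorname{Supp}D\cup\operatorname{Supp}\operatorname{div}h)$ need to be checked. So $(X,\Delta)$ is klt for small $\varepsilon$.

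Conversely, let $(X,\Delta)$ be klt, and choose $r>0$ with $r(\Delta-D)$ Cartier. Let $h_1,\dots,h_s$ generate the $L$-module $H^0(X,\mathcal O_X(rD-r\Delta))$. Since $\Delta\geq0$, they lie in $U$. If $v_w$ has a centre on $X$, then (4.2) gives
$$0<\operatorname{ld}_\Delta(v_w)=-\tfrac1r\min_jv_w(h_j).$$
If $v_w$ has no centre on $X$, it is negative on some $x_i$ or $y_i$. So no nonzero rational linear form is nonnegative on all exponents of the $x_i$, $y_i$ and $h_j$. These finitely many exponents therefore generate $\mathbb Q^n$ as a cone. By Lemma 5, $J(U)=0$. ∎

## 5. An obstruction

Suppose that $f_i\ne0$ does not involve $x_i$, and put $T_i=k[x_j^{\pm1}:j\ne i]$. Then $\{i\}$ is acyclic, and
$$U\subseteq L_{\{i\}}=T_i[x_i]\oplus\bigoplus_{d>0}T_i\,f_i^{\,d}x_i^{-d}. \tag{5.1}$$

**Proposition 6.** *Let $\emptyset\neq S\subseteq[n]$. Give $x_i$ an integer degree $w_i>0$ for $i\in S$, and degree $0$ otherwise. Suppose that for each $i\in S$, the polynomial $f_i$ does not involve $x_i$, is divisible by no $x_j$ with $j\in S$, and is homogeneous of degree $e_i>0$. If*
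$$\sum_{i\in S}w_i/e_i\le1,$$
*then $L$ does not have (R).*

*Proof.* By Theorem B, it suffices to show that no element of $U$ has a term of negative degree. Let $h\neq0$ be a homogeneous component, of degree $m$, of an element of $U$. For $i\in S$, the ring $L_{\{i\}}$ is graded, so it contains $h$.

Let $-d_i$ be the least exponent of $x_i$ in $h$, and put $g=h\prod_{i\in S}x_i^{d_i}$. Then $g$ is a polynomial in the $x_i$, $i\in S$, with Laurent coefficients in the other variables. It is homogeneous of degree $N=m+\sum_{i\in S}w_id_i\geq0$.

If $d_i>0$, then by (5.1) the nonzero element $g|_{x_i=0}$ is divisible by $f_i^{d_i}$ in $T_i$. No $x_j$ with $j\in S$ divides $f_i$, so the quotient is polynomial in these variables. Hence $N\ge d_ie_i$. This inequality is trivial when $d_i\le0$. Therefore
$$m=N-\sum_{i\in S}w_id_i\ \ge\ N\Big(1-\sum_{i\in S}w_i/e_i\Big)\ \ge\ 0. \qquad∎$$

**Proof of Theorem C(3).** Label the triangle so that the edges opposite the vertices $1,2,3$ have multiplicities $a,b,c$. Take $S=\{1,2,3\}$ and $w=(a,b,c)$. Then $f_1,f_2,f_3$ are homogeneous of degrees $bc,ca,ab$. So
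$$\sum_i w_i/e_i=\frac{a^2+b^2+c^2}{abc}\le1,$$
and Proposition 6 applies. ∎

Proposition 6 also applies to an oriented $n$-cycle with all multiplicities equal to some $a\ge n$.

## 6. Cluster seeds with property (R)

Let $\mathcal A\subseteq\mathcal U$ be the cluster algebra and the upper cluster algebra of $Q$ over $k$, with frozen variables inverted. Thus $\mathcal U$ is the intersection of the Laurent rings of all clusters, and $L(Q)\subseteq\mathcal A$. In positive characteristic, $\mathcal U$ is stable under the standard splitting of every cluster [BMRS, §3.2]. So Lemma 5 applies to $\mathcal U$ in every seed.

**Lemma 7.** *We have $\mathcal U\subseteq U$, and $J(\mathcal U)$ does not depend on the seed. If $J(\mathcal U)=0$, then the lower bound of every seed has (R).*

*Proof.* By normality, $U$ is the intersection of the rings $L_\mathfrak p$ over the height one primes $\mathfrak p\not\supseteq\mathfrak a$. We show that each such $L_\mathfrak p$ contains the Laurent ring of a cluster.

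The set $V=\{i:x_i\in\mathfrak p\}$ is acyclic and consists of mutable vertices. If $V=\emptyset$, then $T\subseteq L_\mathfrak p$. So let $V\ne\emptyset$.

Suppose that there is an arrow within $V$. By acyclicity, some $i\in V$ has an arrow to $V$ and none from $V$. Then exactly one of the two monomials of $f_i$ lies in $\mathfrak p$. This contradicts $f_i=x_iy_i\in\mathfrak p$. So there are no arrows within $V$, and $\{y_i:i\in V\}\cup\{x_j:j\notin V\}$ is a cluster.

The point $\mathfrak p$ lies in $Z_V$, and its residue field has transcendence degree $n-1$. In (2.1) we have $\dim W_V\le n-|V|-1$. So the $y_i$ with $i\in V$ are algebraically independent modulo $\mathfrak p$. All variables of this cluster are therefore units of $L_\mathfrak p$. This proves $\mathcal U\subseteq U$.

For $g\in\mathcal U$ and a mutable vertex $i$, write
$$g=\sum_m c_mx_i^m=\sum_m c_mf_i^my_i^{-m},\qquad c_m\in T_i.$$
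In both clusters, the constant term of $g$ is that of $c_0$. So $\operatorname{CT}|_{\mathcal U}$ and $J(\mathcal U)$ do not depend on the seed. If $J(\mathcal U)=0$, then condition B(3) holds in each seed. ∎

**Proof of Theorem C(1).** Local acyclicity means that $\operatorname{Spec}\mathcal A$ is covered by acyclic cluster localizations [BMRS, §2]. So for each prime of $\mathcal A$ there is a seed in which the variables lying in that prime form an acyclic set. Apply this to the prime $J(\mathcal U)\cap\mathcal A$. Lemma 5, used in that seed, gives $J(\mathcal U)=0$. Now apply Lemma 7. ∎

**Proof of Theorem C(2).** At the end of a reddening sequence, the $c$-vectors are the negatives of the standard basis vectors [BDP]. By tropical duality, so are the $g$-vectors [NZ]. The separation formula [FZ, Corollary 6.3] then gives, for each mutable $i$, a cluster variable equal to a frozen Laurent monomial times
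$$x_i^{-1}F_i(\hat y),\qquad \hat y_j=\prod_l x_l^{b_{lj}}.$$
Here $(b_{lj})$ is the extended exchange matrix. The polynomial $F_i$ has constant term $1$ and nonnegative integer coefficients [GHKK].

So the coefficient of $x_i^{-1}$ in $x_i^{-1}F_i(\hat y)\in\mathcal U$ is the image in $k$ of a positive integer independent of $k$. If $(b_{lj})$ has full rank, the $\hat y_j$ are algebraically independent, and this integer is $1$. In each stated case, B(4) holds. ∎

**Proof of Theorem C(4).** If some seed is acyclic, apply C(1). So assume that the mutable part of every seed is an oriented triangle, and that $a^2+b^2+c^2-abc>0$ for $Q$.

We use the standard descent for such triples (cf. [BBH]). Mutation replaces $(a,b,c)$ by $(a,b,ab-c)$, up to permutation, and preserves $a^2+b^2+c^2-abc$. Choose a seed with $a+b+c$ minimal, labelled so that $a\le b\le c$. Then $b\le c\le ab/2$, so $a\geq2$. The function $c\mapsto c^2-abc$ is decreasing on this range, so
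$$0<a^2+b^2+c^2-abc\le a^2-(a-2)b^2 .$$
This forces $a=2$, and then $c=b$.

Work over $\mathbb Z$ in this seed. Up to frozen monomial factors, the exchange polynomials are
$$x_2^b-\gamma x_3^b,\qquad x_1^b+\mu x_3^2,\qquad x_1^b+\lambda x_2^2,$$
where $-\gamma,\lambda,\mu$ are Laurent monomials in the frozen variables. The description of $L_{\{i\}}$ in (5.1) also holds over $\mathbb Z$. It shows that
$$z=\frac{x_1^b+\lambda x_2^2+\mu x_3^2}{x_2x_3}\in L_{\{2\}}\cap L_{\{3\}}.$$

Let $\Theta$ be the Dickson polynomial, with coefficients in $\mathbb Z[\lambda\mu]$, defined by $\Theta(s+\lambda\mu/s)=s^b+(\lambda\mu/s)^b$. Put
$$\kappa=\lambda^b\gamma+\mu^b\gamma^{-1},\qquad h=\frac{\Theta(z)\,(\Theta(z)-\kappa)}{(\lambda\mu)^b\,x_1}\in L_{\{2\}}\cap L_{\{3\}}.$$
With $t=x_2/x_3$, we have $z|_{x_1=0}=\lambda t+\mu t^{-1}$. So $h$ has a simple pole in $x_1$, with coefficient
$$(\lambda\mu)^{-b}\,(\lambda^bt^b+\mu^bt^{-b})\,(\lambda^bt^b+\mu^bt^{-b}-\kappa). \tag{6.1}$$
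The last factor equals $(t^b-\gamma)(\lambda^b-\mu^b\gamma^{-1}t^{-b})$, which is divisible by the first exchange polynomial. Thus $h\in L_{\{1\}}$ as well, and $h$ lies in the upper bound.

In an oriented triangle, every nonunit factor of $f_i$ involves both of the other mutable variables, while $f_j$ does not involve $x_j$. So the exchange polynomials are pairwise coprime in every seed. Under this hypothesis the upper bound equals the upper cluster algebra [BFZ, Corollary 1.7]. Hence $h$ is Laurent over $\mathbb Z$ in every cluster, and its image over $k$ lies in $\mathcal U$.

The part of (6.1) of degree $0$ in $t$ is $2$. Since $\operatorname{char}k\neq2$, we get $x_1\notin J(\mathcal U)$. The only closed set is $\{1,2,3\}$, so $J(\mathcal U)=0$ by Lemma 5. Lemma 7 finishes the proof. ∎

**Remark (characteristic two must be excluded).** Take the Markov quiver $(2,2,2)$ without frozen vertices, and put $M=(x_1^2+x_2^2+x_3^2)/(x_1x_2x_3)$. The hypersurface ring $B=k[x_1,x_2,x_3,M]$ satisfies $B[1/x_2x_3]=L_{\{1\}}$, and similarly for the other indices. These three open sets cover $\operatorname{Spec}B$ outside the line $x_1=x_2=x_3=0$, which has codimension two. Hence $U\subseteq B$.

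The terms of $M^N$ are $\binom{N}{m_1,m_2,m_3}\prod_i x_i^{2m_i-N}$. The multinomial coefficient is odd only if the $m_i$ add without carries in base two, and then $2m_i\ge N$ for some $i$. So B(3) fails in characteristic two, although $a^2+b^2+c^2=12>8=abc$.
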